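\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\area}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[The fourth coefficient problem for the class $\Sigma$]{Quadratic differentials and the fourth coefficient problem for the class $\Sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1955 P. Garabedian and M. Schiffer found the maximum of $|b_3|$ over the class $\Sigma$ of univalent functions $z+b_0+b_1z^{-1}+\cdots$ on $|z|>1$. We find the maximum of $|b_4|$. It is $2/5+1/(10240\beta_*^4)=0.40634\ldots$, where $\beta_*$ is the root of an explicit hypergeometric equation. The extremal function is unique up to rotation and translation. The proof rests on an inequality of Nehari type for polynomial quadratic differentials of odd degree, in which neither the position of the zeros nor the trajectory structure is restricted. As a second application we obtain a sharp polynomial coefficient inequality of every odd order. These fill the gaps between the diagonal Grunsky inequalities, and the first of them is Schiffer's bound $|b_2|\leq 2/3$.
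\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $\Sigma$ be the class of functions
\[ g(z)=z+b_0+\frac{b_1}{z}+\frac{b_2}{z^2}+\cdots \]
which are holomorphic and one-to-one for $|z|>1$. The coefficient problem for $\Sigma$ asks for the maximum of $|b_n|$. The classical answers for $n=1,2,3$ are $1$, $2/3$ and $1/2+e^{-6}$. In this paper we solve the problem for $n=4$.

Let $F$ denote the Gauss hypergeometric function. We will see that the equation
\begin{equation} \label{eq:beta_star}
 \frac{\beta\,F\!\left(\frac1{12},\frac5{12};\frac32;-\frac{27}{4}\beta^2\right)}
 {F\!\left(-\frac1{12},-\frac5{12};\frac12;-\frac{27}{4}\beta^2\right)}
 =\frac{32\pi^2}{5\,\Gamma(1/4)^4}
\end{equation}
has exactly one root $\beta_*=0.352268\ldots$ in the interval $(0,2/\sqrt{27})$. Our results are the following.
\begin{enumerate}
 \item Every $g\in\Sigma$ satisfies the sharp inequality
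 \[ |b_4|\leq \frac25+\frac{1}{10240\,\beta_*^4}=0.40634\ldots. \]
 Up to rotation and translation there is exactly one extremal function. It omits a tree with three branch points and five tips (Theorems \ref{th:fourth} and \ref{th:extremal}).
 \item More generally, for $0\leq\lambda\leq1$ we have the sharp inequality
 \[ |b_4+\lambda b_1b_2|\leq \frac25+\frac{1}{10\,\beta_*^4}\left(\frac{1-\lambda}{2-\lambda}\right)^{10}, \]
 with the same uniqueness statement (Theorems \ref{th:fourth} and \ref{th:extremal}).
 \item For every odd $m\geq3$ there is a polynomial $P_m=b_{m-1}+\cdots$ in the coefficients such that $\max_\Sigma|P_m|=2/m$ (Theorem \ref{th:odd_grunsky}). The first two are $P_3=b_2$ and $P_5=b_4+b_1b_2$.
\end{enumerate}

All three come from the positivity of a functional $M(g,Q)$, which depends on a polynomial quadratic differential $Q(w)dw^2$ of odd degree and on finitely many coefficients of $g$ (Theorem \ref{th:positivity}). The differential need not belong to any extremal function. Its global geometry enters only through one real number, its reduced area $\area(Q)$. We are therefore free to choose $Q$ after $g$ is given. For the fourth coefficient $Q$ is a cubic, and the problem becomes that of finding the largest disk about $0$ on which $\beta\mapsto\area(w^3+w-\beta)$ is non-positive. Its radius is $\beta_*$.

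\subsection{Literature and context}

The bound $|b_1|\leq1$ follows from the area theorem, and $|b_2|\leq2/3$ is due to Schiffer \cite{Schiffer}. These suggested that $|b_n|\leq2/(n+1)$ in general, which was disproved when Garabedian and Schiffer \cite{GS55} found the maximum of $|b_3|$. Y. Kubota \cite{Kubota} exhibited a function with $b_4=2/5+729/163840=0.40444\ldots$, which is extremal under a restriction on $b_1$ (see Remark \ref{re:Kubota}). Counterexamples for larger $n$ were given by A. Tsao \cite{Tsao}. Y. Leung and G. Schober \cite{LS} studied linear combinations of the first three coefficients, and L. Carleson and P. Jones \cite{CJ} studied the rate of decay of the maximum. See P. Duren \cite[Chapter 4]{Duren} for further history. To our knowledge the maximum of $|b_n|$ has not previously been found for any $n\geq4$.

Z. Nehari \cite{Nehari} derived inequalities of Grunsky type from the Dirichlet principle. E. Schippers \cite{Schippers} observed that this method is tied to quadratic differentials which are perfect squares, and so misses half of the possible orders. He extended it by passing to a double cover branched at the zeros and poles of odd order. That paper is our starting point. Its functionals depend on the position of the branch points relative to the domain. The inequalities of Garabedian and Schiffer \cite{GS67} also use a double cover, and require the branch points to be omitted values. In a coefficient problem one has no such information. We keep the Dirichlet integral of a difference, which underlies \cite{Nehari} and \cite{Schippers}, but we apply Stokes' theorem separately on each nodal domain of the comparison function. No global branch of $\sqrt{Q}$ is then needed.

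This step uses the minimal length property of straight arcs, an idea which goes back to O. Teichm\"uller \cite{Teich} and is basic to the general coefficient theorem of J. Jenkins \cite{Jenkins_book, Jenkins_ext}. Those theorems compare $g$ with a map onto the complement of trajectories of $Q(w)dw^2$. Here no such map has to exist. The cubic which finally turns out to be extremal has real periods, a condition familiar from P. Boutroux's work \cite{Boutroux} on the first Painlev\'e equation.

\section{Quadratic differentials and comparison functions}

\subsection{Quadratic differentials and their reduced area}

Throughout the paper $m\geq3$ is odd, $Q$ is a monic polynomial of degree $m-2$, and the index $k$ runs over odd integers. Near infinity $\sqrt{Q}$ is a series in odd powers of $w^{1/2}$. Integrating term by term gives the primitive
\[ \Phi(w)=\sum_{k\leq m}p_kw^{k/2},\qquad p_m=\frac2m, \]
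which has no constant term and changes sign when continued once around infinity.

The $Q$-length of a curve is $\int|Q|^{1/2}|dw|$, and $d_Q$ denotes the resulting distance on $\C$. An arc containing no zero of $Q$ is called straight if a primitive of $\sqrt{Q}$ maps it one-to-one onto a line segment. A trajectory is a maximal arc on which $Q(w)dw^2>0$. (The opposite sign is used in \cite{Schippers}.) The critical graph is the union of the zeros and the trajectories issuing from them. We need the following classical facts; see \cite[Section 16]{Strebel} for the first and \cite[Chapter III]{Jenkins_book} or \cite[Chapter III]{Strebel} for the others.

\begin{theorem} \label{th:classical}
Let $Q$ be as above.
\begin{enumerate}
 \item A straight arc has the least $Q$-length among all curves in $\C$ joining its endpoints.
 \item Three trajectories issue from each simple zero. A trajectory issuing from a zero either ends at a zero or tends to infinity with limiting argument $2\pi j/m$ for some integer $j$.
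 \item The complement of the critical graph consists of $m$ end domains, one for each sector $2\pi j/m<\arg w<2\pi(j+1)/m$ at infinity, and finitely many (possibly no) strip domains. A primitive of $\sqrt{Q}$ maps each end domain conformally onto a half plane bounded by a horizontal line, and each strip domain onto a horizontal strip.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $\Gamma$ be a positively oriented smooth Jordan curve enclosing a sufficiently large disk about $0$, and let $\Omega$ be its interior. The reduced area of $Q$ is
\[ \area(Q)=\iint_\Omega|Q|\,dA-\frac1{2i}\int_\Gamma\overline{\Phi}\,d\Phi. \]
\end{definition}

The form $\overline{\Phi}\,d\Phi$ is single-valued near infinity, and by Stokes' theorem $\area(Q)$ does not depend on $\Gamma$. Taking large circles we get
\begin{equation} \label{eq:area_limit}
 \area(Q)=\lim_{R\to\infty}\left(\iint_{|w|<R}|Q|\,dA-\frac\pi2\sum_{k>0}k|p_k|^2R^k\right).
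\end{equation}

\begin{proposition} \label{pr:area}
The reduced area has the following properties.
\begin{enumerate}
 \item If $t\in\C\setminus\{0\}$ and $Q_t(w)=t^{m-2}Q(w/t)$, then $\area(Q_t)=|t|^m\area(Q)$.
 \item If $Q$ has only one zero of odd order, then $\area(Q)=0$.
 \item If $Q$ is a cubic with distinct zeros, and $\Pi_1,\Pi_2$ are the periods of $y\,dw$ over a canonical homology basis of the torus $y^2=Q(w)$, then $\area(Q)=\frac12\im(\overline{\Pi}_1\Pi_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is a change of variables. In part (2), if $a$ is the zero of odd order, then $\Phi$ is an odd polynomial in $\sqrt{w-a}$. Thus $\overline{\Phi}\,d\Phi$ is defined on the whole plane and Stokes' theorem applies to $\Omega$.

For (3), note that $\omega=y\,dw$ has a single pole on the torus, which lies over infinity. Cut the preimage $\tilde\Omega$ of $\Omega$ along the homology basis and apply Stokes' theorem, as in the proof of Riemann's bilinear relations. This gives
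\[ \frac1{2i}\iint_{\tilde\Omega}\overline{\omega}\wedge\omega=\im(\overline{\Pi}_1\Pi_2)+\frac1{2i}\int_{\partial\tilde\Omega}\overline{\Phi}\,d\Phi . \]
Each integral is twice the corresponding one in the plane.
\end{proof}

\subsection{The comparison function}

For $g\in\Sigma$ define numbers $c_k$ by the expansion near infinity
\[ \Phi(g(z))=\sum_{k\leq m}c_kz^{k/2},\qquad c_m=\frac2m, \]
where $g(z)^{1/2}\sim z^{1/2}$. Each $c_k$ is a polynomial in the coefficients of $Q$ and finitely many of the $b_n$. We set $c_k=0$ for $k>m$.

\begin{definition}
We say that $Q$ is compatible with $g$ if
\begin{equation} \label{eq:compatible}
 \sum_{0<k<m}k|c_k|<2 .
\end{equation}
The comparison function is
\begin{equation} \label{eq:Psi}
 \Psi(z)=\sum_{k>0}\left(c_kz^{k/2}+\overline{c_k}\,z^{-k/2}\right).
\end{equation}
\end{definition}

We write $z=re^{i\theta}$ with $\theta\in\mathbb{R}$ and regard $\Psi$ as a function of $(r,\theta)$. It changes sign when $\theta$ increases by $2\pi$, and $\psi(\theta)=\Psi(e^{i\theta})$ is real. The next lemma concerns only the numbers $c_1,\ldots,c_m$, whether or not they come from a univalent function.

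\begin{lemma} \label{le:nodal}
Suppose that $c_m=2/m$ and that \eqref{eq:compatible} holds. For $j\in\mathbb{Z}$ let $T_j$ be the interval $((2j-1)\pi/m,(2j+1)\pi/m)$. There are continuous functions $\theta_j:[1,\infty)\to T_j$, with $\theta_{j+m}=\theta_j+2\pi$ and $\theta_j(r)\to2\pi j/m$ as $r\to\infty$, such that:
\begin{enumerate}
 \item $\theta_j(1)$ is the point of $T_j$ at which $(-1)^j\psi$ is largest;
 \item $\Psi_j=(-1)^j\Psi$ maps
 \[ U_j=\{re^{i\theta}\,:\,r>1,\ \theta_j(r)<\theta<\theta_{j+1}(r)\} \]
 conformally onto the upper half plane.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r>1$ put
\[ h(r,\theta)=\frac{\im\Psi(re^{i\theta})}{r^{m/2}-r^{-m/2}}=\sum_{k>0}\epsilon_k(r)\im(c_ke^{ik\theta/2}),
 \qquad \epsilon_k(r)=\frac{r^{k/2}-r^{-k/2}}{r^{m/2}-r^{-m/2}} . \]
For $0<k<m$ we have $0<\epsilon_k\leq k/m$ by convexity of $\sinh$, and $\epsilon_k(r)\to0$ as $r\to\infty$. Setting $\epsilon_k(1)=k/m$ extends $h$ continuously to $r=1$, where $h(1,\theta)=-\psi'(\theta)/m$.

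By \eqref{eq:compatible}, $h$ has sign $(-1)^j$ at $\theta=(2j+1)\pi/m$ for every $r\geq1$. Since $e^{im\theta/2}h$ is a polynomial of degree $m$ in $e^{i\theta}$, there are at most $m$ zeros modulo $2\pi$. Hence $h(r,\cdot)$ has exactly one zero $\theta_j(r)$ in $T_j$, and changes sign there. The stated properties of $\theta_j$, including (1), follow.

The polynomial $z^{m/2+1}\Psi'(z)$ has degree $m$ and vanishes at the $m$ points $e^{i\theta_j(1)}$. So $\Psi'\neq0$ for $|z|>1$. The function $\Psi_j$ has positive imaginary part on $U_j$, is real on the finite boundary of $U_j$, and tends to infinity with $z$. It is therefore a proper map to the upper half plane without critical points, which proves (2).
\end{proof}

\section{Coefficient functionals associated to quadratic differentials}

\subsection{The positivity theorem}

\begin{definition}
For $g\in\Sigma$ and $Q$ as above, set
\[ M(g,Q)=\sum_{k>0}k\left(|c_k|^2-\re(c_kc_{-k})\right)+\frac1\pi\area(Q). \]
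\end{definition}

Let $\rho=|Q\circ g|^{1/2}|g'|$ be the density of the pulled-back metric on $|z|>1$. The following lemma takes the place of Green's identity in Nehari's method. Its proof is given in Section \ref{se:appendix}.

\begin{lemma} \label{le:cross}
If $Q$ is compatible with $g$, then as $R\to\infty$
\[ \iint_{1<|z|<R}|\Psi'|\,\rho\,dA\geq-\int_{|z|=R}\im\Psi\;d\re(\Phi\circ g)-o(1). \]
\end{lemma}

The integrand on the right is single-valued, because both factors change sign around the circle.

\begin{theorem}[Positivity] \label{th:positivity}
Let $g\in\Sigma$, let $E$ be the set of values omitted by $g$, and let $Q$ be compatible with $g$. Then
\begin{equation} \label{eq:positivity}
 \pi M(g,Q)\geq\iint_E|Q|\,dA+\iint_{|z|>1}\left(|\Psi'|-\rho\right)^2dA\geq0 .
\end{equation}
\end{theorem}

\begin{proof}
Put $S_R=\frac\pi2\sum_{k>0}k|c_k|^2R^k$. Taking $\Gamma=g(\{|z|=R\})$ in the definition of reduced area, we get
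\begin{equation} \label{eq:first}
 \iint_E|Q|\,dA+\iint_{1<|z|<R}\rho^2\,dA=\area(Q)+\frac\pi2\sum_{k\leq m}k|c_k|^2R^k=\area(Q)+S_R+o(1).
\end{equation}
By \eqref{eq:Psi},
\begin{equation} \label{eq:second}
 \iint_{1<|z|<R}|\Psi'|^2\,dA=\frac\pi2\sum_{k>0}k|c_k|^2(R^k-R^{-k})=S_R+o(1).
\end{equation}
On the circle $|z|=R$ we have
\begin{align*}
 \im\Psi&=\sum_{k>0}(R^{k/2}-R^{-k/2})\im(c_ke^{ik\theta/2}),\\
 -\frac{\partial}{\partial\theta}\re(\Phi\circ g)&=\sum_{k>0}\frac k2\im\left((c_kR^{k/2}+\overline{c_{-k}}R^{-k/2})e^{ik\theta/2}\right).
\end{align*}
For positive odd $k$ and $l$, the integral of $\im(ae^{ik\theta/2})\im(be^{il\theta/2})$ over $[0,2\pi]$ is $\pi\re(a\overline{b})$ if $k=l$ and is zero otherwise. So Lemma \ref{le:cross} gives
\begin{equation} \label{eq:third}
 \iint_{1<|z|<R}|\Psi'|\,\rho\,dA\geq S_R-\frac\pi2\sum_{k>0}k\left(|c_k|^2-\re(c_kc_{-k})\right)-o(1).
\end{equation}
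Add \eqref{eq:first} and \eqref{eq:second}, subtract twice \eqref{eq:third}, and let $R\to\infty$.
\end{proof}

\subsection{The case of equality}

\begin{theorem} \label{th:equality}
If $Q$ is compatible with $g$ and $M(g,Q)=0$, then $\Phi\circ g=\Psi$ near infinity. In particular $g$ is determined by $Q$ and $c_1,\ldots,c_m$.
\end{theorem}

\begin{proof}
By \eqref{eq:positivity}, the holomorphic functions $(\Psi')^2$ and $(Q\circ g)(g')^2$ have the same modulus on $|z|>1$. Both are asymptotic to $z^{m-2}$, so they are equal. The series $\Psi$ and $\Phi\circ g$ have the same leading term and no constant term, so they are equal too. The last claim holds because $(m\Phi(w)/2)^{2/m}=w+O(1)$ is one-to-one near infinity.
\end{proof}

\subsection{Grunsky inequalities of odd order}

Give $b_n$ the weight $n+1$. The rotation $g(z)\mapsto e^{it}g(e^{-it}z)$ multiplies a homogeneous polynomial of weight $m$ by $e^{imt}$. When the weight $m$ is even, the diagonal Grunsky inequality provides such a polynomial $b_{m-1}+\cdots$ with the sharp bound $2/m$; examples are $b_1$ and $b_3+b_1^2/2$ \cite[Chapter 4]{Duren}. We now supply the odd weights.

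\begin{theorem} \label{th:odd_grunsky}
For every odd $m\geq3$ there is a polynomial $P_m(b_1,\ldots,b_{m-1})$ with rational coefficients, homogeneous of weight $m$ and containing $b_{m-1}$ with coefficient one, such that
\[ |P_m(b_1,\ldots,b_{m-1})|\leq\frac2m\qquad\text{for all }g\in\Sigma . \]
Equality holds for $g(z)=z(1+z^{-m})^{2/m}$.
\end{theorem}

\begin{proof}
We may assume that $b_0=0$. Let $a$ be a complex parameter of weight one. For large $s$, the function $[g^{-1}(a+s^2)]^{m/2}=s^m+\cdots$ is an odd Laurent series. The coefficient of $s^{m-2l}$ is a rational polynomial of weight $l$ in $a$ and the $b_n$. Let $F_a(s)$ be the polynomial part of this series. Then
\begin{equation} \label{eq:Faber}
 \frac2mF_a\left(\sqrt{g(z)-a}\right)=\frac2mz^{m/2}+O(z^{-1/2}).
\end{equation}
Let $G(a)$ be the coefficient of $z^{-m/2}$ on the left side; it has weight $m$. The polynomial $N(a)=F_a'(0)$ has weight $p=(m-1)/2$, and the coefficient of $a^p$ in it is $\binom{m/2}{p}\neq0$. Let $a_1,\ldots,a_p$ be its roots with multiplicity, and define
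\[ P_m=\frac1p\sum_{l=1}^pG(a_l). \]
By the theorem on symmetric functions, $P_m$ is a rational polynomial of weight $m$ in the $b_n$. If $b_1=\cdots=b_{m-2}=0$, then every $a_l$ is zero, $F_0(s)=s^m$ and $P_m=b_{m-1}$. This identifies the coefficient of $b_{m-1}$ and proves the equality statement.

Now let $a$ be a root of $N$. Then $F_a'(s)$ is even and divisible by $s^2$. With $s^2=w-a$, it follows that $Q(w)=(F_a'(s)/(ms))^2$ is a monic polynomial of degree $m-2$ whose only zero of odd order is $a$. Its primitive is $\Phi(w)=\frac2mF_a(\sqrt{w-a})$, and $\area(Q)=0$ by Proposition \ref{pr:area}. By \eqref{eq:Faber}, $c_k=0$ for $0<k<m$. So $Q$ is compatible with $g$, and Theorem \ref{th:positivity} gives
\[ 0\leq M(g,Q)=2\left(\frac2m-\re G(a)\right). \]
Averaging over the roots we get $\re P_m\leq2/m$, and rotating $g$ completes the proof.
\end{proof}

\begin{remark}
Carrying out the construction for $m=3,5,7$ gives
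\[ |b_2|\leq\frac23,\qquad|b_4+b_1b_2|\leq\frac25,\qquad\left|b_6+b_1b_4+2b_2b_3+\frac{19}{20}b_1^2b_2\right|\leq\frac27 . \]
By homogeneity $P_m=b_{m-1}$ whenever $b_n=0$ for $1\leq n\leq(m-3)/2$. Under that normalization the bound is due to Jenkins \cite{Jenkins_II}.
\end{remark}

\section{The fourth coefficient}

\subsection{Preliminary computations}

From now until the end of this section, $m=5$ and
\[ Q(w)=w^3+\alpha w-\beta,\qquad\alpha,\beta\in\C . \]
We write $\area(\alpha,\beta)$ for its reduced area. Expanding the square root and integrating,
\[ \Phi(w)=\frac25w^{5/2}+\alpha w^{1/2}+\beta w^{-1/2}+\frac{\alpha^2}{12}w^{-3/2}-\frac{\alpha\beta}{10}w^{-5/2}+\cdots . \]
Thus $c_3=b_0$. If $b_0=0$, then
\begin{equation} \label{eq:c_values}
 c_1=b_1+\alpha,\qquad c_{-1}=b_2+\beta,\qquad c_{-5}=b_4+\frac32b_1b_2+\frac12\alpha b_2-\frac12\beta b_1-\frac1{10}\alpha\beta ,
\end{equation}
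so that $5c_5c_{-5}+c_1c_{-1}=2b_4+2(2b_1+\alpha)b_2+\frac45\alpha\beta$. The definition of $M$ then reads
\begin{equation} \label{eq:master}
 \re\left(b_4+(2b_1+\alpha)b_2\right)=\frac25+\frac12|b_1+\alpha|^2-\frac25\re(\alpha\beta)+\frac{\area(\alpha,\beta)}{2\pi}-\frac12M(g,Q).
\end{equation}
In this case $Q$ is compatible with $g$ if and only if $|b_1+\alpha|<2$.

\subsection{The reduced area of a cubic}

Take $\alpha=1$. The zeros of $Q$ are distinct for $|\beta|<\beta_0=2/\sqrt{27}=0.3849\ldots$. On this disk define
\[ u(\beta)=F\!\left(-\tfrac1{12},-\tfrac5{12};\tfrac12;-\tfrac{27}4\beta^2\right),\qquad
 v(\beta)=\beta\,F\!\left(\tfrac1{12},\tfrac5{12};\tfrac32;-\tfrac{27}4\beta^2\right). \]
Comparing coefficients shows that these are the solutions of
\begin{equation} \label{eq:ode}
 4(27\beta^2+4)I''+15I=0
\end{equation}
with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$. Their Wronskian is constant, so $(v/u)'=u^{-2}$. We also need the beta integrals
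\[ J_1=\int_0^1\frac{ds}{\sqrt{s-s^3}}=\frac{\Gamma(1/4)^2}{2\sqrt{2\pi}},\qquad
 J_0=\int_0^1\sqrt{s-s^3}\,ds=\frac{2\pi}{5J_1}=0.4792\ldots, \]
and the constant
\[ \tau=\frac{2J_0}{J_1}=\frac{32\pi^2}{5\,\Gamma(1/4)^4}=0.3655\ldots . \]
In this notation \eqref{eq:beta_star} is the equation $v/u=\tau$.

For $\beta=0$ the zeros of $Q$ are $0$ and $\pm i$. The segments $[0,i]$ and $[0,-i]$ lift to closed curves on the torus $y^2=Q(w)$ which cross once. Continue these cycles to the disk $|\beta|<\beta_0$, and let $2I_\pm(\beta)$ be the periods of $y\,dw$ over them.

\begin{lemma} \label{le:periods}
For $|\beta|<\beta_0$, with suitable orientations of the cycles,
\begin{equation} \label{eq:periods}
 I_\pm=e^{\pm3\pi i/4}\left(J_0u\pm\frac i2J_1v\right),
\end{equation}
and
\begin{equation} \label{eq:area_cubic}
 \area(1,\beta)=\frac12J_1^2\left(|v|^2-\tau^2|u|^2\right).
\end{equation}
\end{lemma}

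\begin{proof}
Direct differentiation gives
\[ \frac{d}{dw}\,\frac{6w^4+18w^2+12\beta w+8}{Q^{1/2}}=15\,Q^{1/2}-(27\beta^2+4)\,Q^{-3/2}. \]
Since $\partial_\beta^2Q^{1/2}=-\frac14Q^{-3/2}$, every period satisfies \eqref{eq:ode}. At $\beta=0$ put $w=\pm is$ and $Q^{1/2}=e^{\pm\pi i/4}\sqrt{s-s^3}$. Then $I_\pm(0)=e^{\pm3\pi i/4}J_0$ and $I_\pm'(0)=-\frac12e^{\pm\pi i/4}J_1$, which proves \eqref{eq:periods}.

It follows that $\im(\overline{I_-}I_+)=\frac14J_1^2|v|^2-J_0^2|u|^2$. By part (3) of Proposition \ref{pr:area}, formula \eqref{eq:area_cubic} holds up to a sign which is independent of $\beta$. The coefficients $p_k$ with $k>0$ do not involve $\beta$, so \eqref{eq:area_limit} shows that $\area(1,\beta)$ is a convex function of $\beta$. The right side of \eqref{eq:area_cubic} has positive Laplacian at $\beta=0$, so the sign is as stated.
\end{proof}

\begin{proposition} \label{pr:disk}
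Equation \eqref{eq:beta_star} has exactly one root $\beta_*$ in $(0,\beta_0)$, and $0.316<\beta_*<0.366$. If $\alpha\neq0$ and $|\beta|=\beta_*|\alpha|^{3/2}$, then $\area(\alpha,\beta)\leq0$, with equality if and only if $\beta^2/\alpha^3>0$.
\end{proposition}

\begin{proof}
Put $x=-27\beta^2/4$, so that $|x|<1$ for $|\beta|<\beta_0$. In Pochhammer's notation,
\[ u=1+\frac5{72}\sum_{n\geq0}\frac{(11/12)_n}{(3/2)_n}\,\frac{(7/12)_n}{(2)_n}\,x^{n+1}. \]
For $0<a<b$ the numbers $(a)_n/(b)_n$ are the moments of a beta distribution. Let $\nu$ be the distribution of the product of two independent beta variables with the parameters above. It is a probability measure on $(0,1)$, and
\[ u=1+\frac5{72}\int_0^1\frac{x}{1-tx}\,d\nu(t). \]
The map $x\mapsto x/(1-tx)$ takes a circle $|x|=s<1$ to a circle symmetric about the real axis, whose leftmost point is the image of $-s$. Hence for $0<|\beta|<\beta_0$ we have
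\[ \re u(\beta)\geq u(|\beta|),\qquad\frac{67}{72}<u(|\beta|)<1, \]
and the first inequality is strict unless $\beta$ is real.

Thus $T(\beta)=v(\beta)/u(\beta)=\int_0^\beta u^{-2}$ is holomorphic for $|\beta|<\beta_0$. Integrating along a radius gives $|T(\beta)|\leq T(|\beta|)$, with equality only for real $\beta$. On $(0,\beta_0)$ the function $T$ is increasing and $\beta<T(\beta)<(72/67)^2\beta$. Since $\tau<\beta_0$, the equation $T=\tau$ has exactly one root $\beta_*$ there, and $(67/72)^2\tau<\beta_*<\tau$. This gives the numerical bounds.

For $\alpha=1$ and $|\beta|=\beta_*$ we now have $|T(\beta)|\leq\tau$, with equality exactly when $\beta=\pm\beta_*$. So the second claim follows from \eqref{eq:area_cubic} in this case. In general choose $t$ with $t^2=\alpha$, and use $\area(\alpha,\beta)=|t|^5\area(1,\beta/t^3)$.
\end{proof}

\subsection{The upper bound}

For $0\leq\lambda\leq1$ set
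\[ \kappa=\frac{1-\lambda}{2-\lambda}\in\left[0,\tfrac12\right],\qquad\alpha_\lambda=\frac{\kappa^4}{\beta_*^2}. \]

\begin{theorem} \label{th:fourth}
Let $0\leq\lambda\leq1$. Every $g\in\Sigma$ satisfies
\begin{equation} \label{eq:fourth}
 |b_4+\lambda b_1b_2|\leq\frac25+\frac{\kappa^{10}}{10\,\beta_*^4}.
\end{equation}
In particular $|b_4|\leq2/5+1/(10240\beta_*^4)$. Up to rotation and translation, at most one function gives equality in \eqref{eq:fourth}.
\end{theorem}

\begin{proof}
After a translation and a rotation we may assume that $b_0=0$ and $b_4+\lambda b_1b_2\geq0$. Choose
\[ \alpha=(\lambda-2)b_1,\qquad\beta=\beta_*|\alpha|^{5/2}/\alpha, \]
with $\beta=0$ if $\alpha=0$. By the area theorem
\[ |b_1+\alpha|=\kappa|\alpha|=(1-\lambda)|b_1|\leq1 . \]
So $Q$ is compatible with $g$, and $M(g,Q)\geq0$. Also $\area(\alpha,\beta)\leq0$, by Proposition \ref{pr:disk} if $\alpha\neq0$ and by part (2) of Proposition \ref{pr:area} if $\alpha=0$. Thus \eqref{eq:master} gives
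\begin{equation} \label{eq:one_variable}
 b_4+\lambda b_1b_2\leq\frac25+\frac12\kappa^2|\alpha|^2-\frac25\beta_*|\alpha|^{5/2}.
\end{equation}
As a function of $|\alpha|\geq0$, the right side attains its maximum only at $|\alpha|=\alpha_\lambda$. Its value there is the right side of \eqref{eq:fourth}.

Suppose that equality holds. Then $|\alpha|=\alpha_\lambda$, $\area(\alpha,\beta)=0$ and $M(g,Q)=0$. If $\lambda<1$, then $\beta^2/\alpha^3>0$ by Proposition \ref{pr:disk}, and since $\alpha\beta>0$ we get $\alpha^5>0$. Rotation by a fifth root of unity $\omega$ preserves $b_4+\lambda b_1b_2$ and multiplies $\alpha$ by $\omega^2$. So we may assume that $\alpha=\alpha_\lambda$, which is automatic if $\lambda=1$. Now $Q$, $c_1=\kappa\alpha_\lambda$ and $c_3=0$ depend only on $\lambda$, and Theorem \ref{th:equality} shows that $g$ is determined.
\end{proof}

\subsection{The extremal functions}

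We first describe the trajectories of the extremal differential.

\begin{lemma} \label{le:tree}
Let $\alpha>0$ and $Q(w)=w^3+\alpha w-\beta_*\alpha^{3/2}$. Let $e_0$ be its real zero, and let $e_+$ and $e_-$ be its zeros in the upper and lower half planes. There are no strip domains, and the critical graph consists of the zeros and the following edges:
\begin{enumerate}
 \item two bounded edges, joining $e_0$ to $e_+$ and to $e_-$, of the same $Q$-length $\ell<0.68\,\alpha^{5/4}$;
 \item five unbounded edges $\gamma_0,\ldots,\gamma_4$ with limiting arguments $2\pi j/5$, where $\gamma_0$ issues from $e_0$, the edges $\gamma_1,\gamma_2$ issue from $e_+$, and $\gamma_3,\gamma_4$ issue from $e_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $\alpha=1$. For real $\beta$ the cubic has one real zero and two conjugate zeros, so by continuity $I_\pm$ is the integral of $\sqrt{Q}\,dw$ along the segment $[e_0,e_\pm]$. At $\beta=\beta_*$ we have $J_1v/2=J_0u$, and \eqref{eq:periods} gives $I_+=I_-=-\sqrt2J_0u(\beta_*)$. Thus all periods are real, and
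\[ w\mapsto\left|\im\int_{e_0}^w\sqrt{Q}\,dw\right| \]
is a well-defined continuous function on $\C$. It vanishes at the three zeros, and hence on the critical graph. A primitive of $\sqrt{Q}$ cannot be real on both sides of a strip domain, so there are no strip domains.

By Theorem \ref{th:classical} the complement of the graph consists of five end domains. So the graph has exactly five unbounded edges, one in each direction, and contains no closed curve. It has three vertices, each of degree three. It therefore has two bounded edges, and they join the zeros in a path. The graph is symmetric about the real axis, so the middle vertex of the path is $e_0$. Since $Q>0$ on $(e_0,\infty)$, this ray is $\gamma_0$.

Every other edge has exactly one of $e_+,e_-$ as an endpoint. It is therefore disjoint from its mirror image, and does not meet the real axis. This proves (2). In the upper half plane $\int_{e_+}^w\sqrt{Q}\,dw$ is well defined up to sign, so $\ell=|I_+|<\sqrt2J_0<0.68$.
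\end{proof}

\begin{theorem} \label{th:extremal}
For each $\lambda\in[0,1]$ there is a function in $\Sigma$ which gives equality in \eqref{eq:fourth}. For $\lambda=1$ it is $z(1+z^{-5})^{2/5}$. For $\lambda<1$ its omitted set is the tree formed by the two bounded edges and an initial arc of each $\gamma_j$ in Lemma \ref{le:tree}, with $\alpha=\alpha_\lambda$.
\end{theorem}

\begin{proof}
The case $\lambda=1$ is immediate. Let $\lambda<1$ and $\alpha=\alpha_\lambda$, and let $Q$ be as in Lemma \ref{le:tree}. Since $\kappa\leq1/2$ and $\beta_*>0.316$, we have
\[ \alpha<0.63,\qquad\ell<0.68\cdot(0.63)^{5/4}<\frac25 . \]
We construct the function by matching five half planes. Indices are taken modulo five.

Let $D_j$ be the end domain between $\gamma_j$ and $\gamma_{j+1}$. Put $\Phi_j=(-1)^j\Phi$ near infinity in $D_j$, where $\arg w$ is taken close to the interval $[2\pi j/5,2\pi(j+1)/5]$. This continues to a conformal map of $D_j$ onto a half plane $\{\im\zeta>y_j\}$. Along $\gamma_{j+1}$ we have $\Phi_{j+1}=-\Phi_j$; this includes the case $j=4$, because $\Phi$ changes sign around infinity. Hence $y_{j+1}=-y_j$, and since five is odd, every $y_j$ is zero.

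So there are real numbers $d_j$ such that $\Phi_j$ maps $\gamma_j$ onto $(d_j,\infty)$ and $\gamma_{j+1}$ onto $(-\infty,-d_{j+1})$. The sum $d_j+d_{j+1}$ is the total $Q$-length of the bounded edges on $\partial D_j$. For $j=0,\ldots,4$ these lengths are $\ell,0,2\ell,0,\ell$. Solving,
\[ (d_0,d_1,d_2,d_3,d_4)=(2\ell,-\ell,\ell,\ell,-\ell). \]

Next put $c=\kappa\alpha$ and apply Lemma \ref{le:nodal} to
\[ \Psi(z)=\frac25\left(z^{5/2}+z^{-5/2}\right)+c\left(z^{1/2}+z^{-1/2}\right). \]
Let $\sigma_j$ be the curve $\theta=\theta_j(r)$, $r>1$, and let $\mu_j=(-1)^j\psi(\theta_j(1))$. Then $\Psi_j$ maps $\sigma_j$ onto $(\mu_j,\infty)$ and $\sigma_{j+1}$ onto $(-\infty,-\mu_{j+1})$. By part (1) of that lemma,
\[ \mu_j\geq(-1)^j\psi(2\pi j/5)=\frac45+2c(-1)^j\cos\frac{\pi j}5 . \]
For $j=0,2,3$ this is at least $4/5>2\ell$. For $j=1,4$ it is at least $4/5-\alpha>0$. Thus $\mu_j>d_j$ for every $j$.

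Define $g=\Phi_j^{-1}\circ\Psi_j$ on $U_j$. Since $\mu_j>d_j$, the boundary values of $g$ from $U_j$ map $\sigma_j$ homeomorphically onto a terminal part of $\gamma_j$. The boundary values from $U_{j-1}$ are the same, because $\Psi_{j-1}=-\Psi_j$ on $\sigma_j$ and $\Phi_{j-1}=-\Phi_j$ on $\gamma_j$. So $g$ extends continuously, and hence holomorphically, across the analytic arcs $\sigma_j$. It is one-to-one on $|z|>1$. It omits the zeros, the bounded edges, and the initial arc of $\gamma_j$ of $Q$-length $\mu_j-d_j$ for each $j$.

Near infinity $\Phi\circ g=\Psi$ and $g(z)\sim z$. Thus $g\in\Sigma$, $b_0=c_3=0$, and $c_{-k}=\overline{c_k}$ for all $k>0$. Since $\area(Q)=0$ by Proposition \ref{pr:disk}, we get $M(g,Q)=0$. Finally $b_1+\alpha=c=\kappa\alpha$, which says that $\alpha=(\lambda-2)b_1$. By \eqref{eq:master}, $\re(b_4+\lambda b_1b_2)$ equals the right side of \eqref{eq:one_variable} at $\alpha=\alpha_\lambda$, which is the bound in \eqref{eq:fourth}.
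\end{proof}

\begin{remark}
For $\lambda=0$ we have $\alpha=1/(16\beta_*^2)=0.50365\ldots$. By \eqref{eq:c_values} the extremal function has
\[ b_1=-\frac\alpha2,\qquad b_2=\frac\alpha4,\qquad b_4=\frac25+\frac{\alpha^2}{40}, \]
and all of its coefficients are real. The decimal values in this paper come from summing the series in \eqref{eq:beta_star}. The proofs use only the bounds on $\beta_*$ in Proposition \ref{pr:disk}.
\end{remark}

\begin{remark} \label{re:Kubota}
If $b_1\geq0$, write $2b_1=3r^2$ with $r\geq0$ and take $Q(w)=(w-r)^2(w+2r)$. Then $\area(Q)=0$, and \eqref{eq:master} with Theorem \ref{th:positivity} gives
\[ \re b_4\leq\frac25+\frac98r^4-\frac{12}5r^5\leq\frac25+\frac{729}{163840}. \]
This is Kubota's constant. It is the bound of Theorem \ref{th:fourth} with $\beta_0$ in place of $\beta_*$. Since $\beta_*<\beta_0$, the preceding remark shows that it is exceeded by a function with real coefficients and $b_1<0$.
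\end{remark}

\section{Appendix: the estimate for the mixed term} \label{se:appendix}

Here we prove Lemma \ref{le:cross}, for arbitrary odd $m$. The function $\re\Phi$ is defined only near infinity. For each nodal domain $U_j$ we replace it by a function on the whole plane which has nearly the same values in the corresponding sector, and whose gradient is at most $|Q|^{1/2}$ in length.

\begin{proof}[Proof of Lemma \ref{le:cross}]
Fix $j\in\{0,\ldots,m-1\}$. The function $\chi(w)=(m\Phi(w)/2)^{2/m}=w+O(1)$ is single-valued and one-to-one near infinity. For a large constant $K$, define
\[ W(\zeta)=\chi^{-1}\left(e^{2\pi ij/m}(m\zeta/2)^{2/m}\right)\quad\text{on}\quad S=\left\{|\zeta|>K,\ -\frac\pi4<\arg\zeta<\frac{5\pi}4\right\}. \]
This is a one-to-one branch of the inverse of $(-1)^j\Phi$. It maps every line segment in $S$ to a straight arc. So by part (1) of Theorem \ref{th:classical},
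\begin{equation} \label{eq:isometry}
 d_Q(W(\zeta),W(\zeta'))=|\zeta-\zeta'|\qquad\text{whenever }[\zeta,\zeta']\subset S .
\end{equation}
For $w\in\C$ set
\[ L(w)=\inf\left\{\re\zeta+d_Q(w,W(\zeta))\,:\,\im\zeta\geq2K\right\}. \]
The half plane $\im\zeta\geq2K$ is a convex subset of $S$, so \eqref{eq:isometry} gives
\begin{equation} \label{eq:exact}
 L(W(\zeta))=\re\zeta\qquad\text{if }\im\zeta\geq2K .
\end{equation}
By the triangle inequality $L$ is finite everywhere, and $|L(w)-L(w')|\leq d_Q(w,w')$.

Now let $\zeta=x+iy$ with $-1\leq y\leq2K$ and $|x|$ large. The segments from $\zeta$ to the two points $x\pm|x|/2+2iK$ lie in $S$ and have length $|x|/2+O(1/|x|)$. Applying the Lipschitz bound and \eqref{eq:exact} at both points, we obtain
\begin{equation} \label{eq:approximate}
 L(W(\zeta))=\re\zeta+O(1/|\zeta|)\qquad\text{if }-1\leq\im\zeta\leq2K .
\end{equation}

Put $V=L\circ g$ and $H=\im\Psi_j$. The function $V$ is locally Lipschitz on $|z|>1$, and $|\nabla V|\leq\rho$ almost everywhere. Since $g$ is one-to-one and bounded on $1<|z|<R$, the function $\rho$ is square integrable there. Let $U_j^R=U_j\cap\{|z|<R\}$, and let $C_j$ be the arc of $|z|=R$ on its boundary, oriented counterclockwise. By Lemma \ref{le:nodal}, $H$ is positive on $U_j^R$ and vanishes on the rest of the boundary and at the endpoints of $C_j$.

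For $\epsilon>0$ the Lipschitz function $\max(H-\epsilon,0)$ vanishes near that part of the boundary. Apply Stokes' theorem to $\max(H-\epsilon,0)\,dV$ and let $\epsilon\to0$. Since $|\nabla H|=|\Psi'|$, this gives
\begin{equation} \label{eq:stokes}
 -\int_{C_j}H\,dV=-\iint_{U_j^R}dH\wedge dV\leq\iint_{U_j^R}|\Psi'|\,\rho\,dA .
\end{equation}

It remains to compare $V$ with the real part of $\zeta(z)=(-1)^j\Phi(g(z))$ on $C_j$. We have $\theta_j(R)\to2\pi j/m$ and $\theta_{j+1}(R)\to2\pi(j+1)/m$. So for large $R$ the point $\zeta(z)$ lies in $S$, its modulus is comparable to $R^{m/2}$, and $W(\zeta(z))=g(z)$. The series $\Phi\circ g$ and $\Psi$ have the same terms of positive degree, so $\im\zeta(z)=H(z)+O(R^{-1/2})$. By \eqref{eq:exact} and \eqref{eq:approximate}, the difference $\delta=V-\re\zeta$ is $O(R^{-m/2})$ on $C_j$, and it vanishes where $H\geq2K+1$.

On $C_j$ the function $H$ is a trigonometric polynomial of degree $m$ in $\theta/2$, so it takes each value at most $2m$ times. Its total variation over the set where $H\leq2K+1$ is therefore at most $2m(2K+1)$. Integrating by parts,
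\[ \int_{C_j}H\,d\delta=-\int_{C_j}\delta\,dH=O(R^{-m/2}). \]
Since $H\,d\re\zeta=\im\Psi\;d\re(\Phi\circ g)$, summing \eqref{eq:stokes} over $j$ proves the lemma.
\end{proof}

\end{document}
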